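\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}

\def\mc{{\mathbb{C}}}
\def\pp{{\mathbb{P}}}
\def\gl{{\mathrm{GL}}}
\def\syz{{\mathrm{Syz}}}
\def\tor{{\mathrm{Tor}}}
\def\kos{{\mathrm{Kos}}}
\def\reg{{\mathrm{reg}}}
\def\mult{{\mathrm{mult}}}
\def\oo{{\mathcal{O}}}

\begin{document}
\title{Higher syzygies of multisymmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the highest weights in every term of the minimal free resolution of the algebra of multisymmetric polynomials in $m$ vector variables of dimension $n$. A partition $\lambda$ occurring among the $i$th syzygies has at most $n+i-1$ parts, and satisfies $\lambda_1\leq 2i(n-1)$ and $\lambda_{i+1}\leq n$. The first bound is attained, and the other two are asymptotically sharp. Consequently the $i$th syzygies have degree at most $(m+2i^2-i)n$, whereas the general bounds for finite groups are quadratic in $n$. We also show that the ideal of the Chow variety of products of $n$ linear forms is generated in degree at most $n^2-n+1$, in any number of variables.
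\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\geq 2$, let the symmetric group $S_n$ permute the coordinates of $V:=\mc^n$, and let it act simultaneously on the $m$ summands of $V^m$. The elements of $R_{n,m}:=\mc[V^m]^{S_n}$ are the {\it multisymmetric polynomials}. Put $A:=\mc[x_1,\ldots,x_m]$ and identify $\mc[V^m]$ with $A^{\otimes n}$, writing $x_{cj}$ for the variable $x_j$ in the $c$th tensor factor. For $a$ in the ideal $A_+:=(x_1,\ldots,x_m)$ set
$$[a]:=\sum_{c=1}^n a(x_{c1},\ldots,x_{cm}).$$
By a classical theorem (see \cite{weyl}, \cite{domokos}), the {\it polarized power sums} $[w]$, where $w$ is a monomial of degree $1,\ldots,n$, generate $R_{n,m}$ minimally. Their span $W$ is stable under the group $\gl_m$ of linear substitutions of $x_1,\ldots,x_m$. Hence $\gl_m$ acts on
$$\syz_i(n,m):=\tor_i^{S(W)}(R_{n,m},\mc),$$
the space of generators of the $i$th term in the minimal free resolution of $R_{n,m}$ over the polynomial ring $S(W)$. For $i=1$ this is the space of minimal relations. Denote by $\beta_i(n,m)$ the largest degree occurring in $\syz_i(n,m)$.

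The study of the relations goes back to Junker \cite{junker}. Domokos \cite{domokos} gave a finite presentation and proved $\beta_1(n,m)\leq n^2-n+2$. Domokos and Pusk\'as \cite{dp} determined $\syz_1(3,m)$ and showed that $\beta_1(n,m)\geq 2n$ for $m\geq n$. They proved that all relations follow by polarization from those in $(n^2-n+2)/2$ vector variables, and observed that for $n=2,3$ the correct number is $n$.

For $n=2$ the whole resolution is known from the work of J\'ozefiak, Pragacz and Weyman \cite{jpw}. For general $n$ and $i\geq 2$, the published degree bounds known to us are those valid for all finite groups, due to Derksen \cite{derksen}, Snowden \cite{snowden}, and Chardin and Symonds \cite{cs}. The last of these gives $\beta_i(n,m)\leq (i+1)\tau+i-1$ with $\tau=\binom n2+1$. None of them is better than quadratic in $n$, even for $m=2$.

Here we treat all $n$, $m$ and $i$ at once. Theorem~\ref{thm:main} confines the Young diagrams occurring in $\syz_i(n,m)$ to an explicit region, and Theorem~\ref{thm:sharp} shows that each of the three constraints is exactly or asymptotically sharp. In particular, for fixed $i$ and $m\geq 2$ the degree $\beta_i(n,m)$ grows linearly in $n$, and exactly $n+i-1$ vector variables are needed to see all $i$th syzygies. The main step is a recursion for a family of complexes built from factorizations of a generic monic polynomial (Section~\ref{sec:recursion}).

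If the polarized elementary symmetric polynomials are taken as generators, the homogenized relations are the equations of the Chow variety of products of linear forms. Theorem~\ref{thm:chow} bounds the degrees of these equations and of their syzygies, using a recent theorem on the Foulkes--Howe map \cite{openai}.

\section{Preliminaries}\label{sec:prel}

We follow the notation of \cite{dp}. For a partition $\lambda$ we write $h(\lambda)$ for the number of its non-zero parts and $V_\lambda$ for the irreducible polynomial $\gl_m$-module of highest weight $\lambda$. Thus $W\cong V_{(1)}\oplus\cdots\oplus V_{(n)}$. The largest degree in the first vector variable of an element of $V_\lambda$ is $\lambda_1$. By Pieri's rule, tensoring with $V_{(d)}$ increases the number of parts of a constituent by at most one. By Cauchy's formula, the constituents of $\mc[U^m]$ have at most $\dim U$ parts. (See \cite{macdonald} for these facts.)

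The $\gl_m$-modules below are values of polynomial functors at $\mc^m$. So the multiplicity of $V_\lambda$ in them does not depend on $m$, as long as $m\geq h(\lambda)$.

\begin{definition}
Denote by $\mult_{n,i}(\lambda)$ the multiplicity of $V_\lambda$ in $\syz_i(n,m)$ for $m\geq h(\lambda)$.
\end{definition}

Let $\theta$ be a sequence of homogeneous elements of a graded commutative ring, with finitely many members in each degree. For a module or a bounded complex $M$ we write $\kos(\theta;M)$ for the Koszul complex and $H_i(\theta;M)$ for its homology. A vector space in place of $\theta$ stands for a basis of it. In particular,
$$\syz_i(n,m)=H_i(W;R_{n,m}),\qquad \kos(W;R_{n,m})=\textstyle\bigwedge^\bullet W\otimes R_{n,m}.$$
We shall use the following standard facts (cf. \cite{eisenbud}). They respect multigradings and group actions.
\begin{itemize}
\item[(K1)] If $\theta$ is a regular sequence on the non-zero terms of $M$, then $H_i(\theta,\theta';M)\cong H_i(\theta';M/\theta M)$.
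\item[(K2)] If $\theta'$ lies in the ideal generated by $\theta$, then $H_\bullet(\theta,\theta';M)$ is the tensor product of $H_\bullet(\theta;M)$ and the exterior algebra on $\theta'$. In particular, $H_i(\theta;M)$ embeds into $H_i(\theta,\theta';M)$.
\item[(K3)] If a complex has a filtration that is finite in each degree, then every multidegree or irreducible constituent of its $i$th homology occurs in the $i$th homology of the associated graded complex.
\end{itemize}

Denote by $P_r$ the ring of symmetric polynomials in $r$ variables of degree one, and by $f_r(t)\in P_r[t]$ the monic polynomial having these variables as roots. So $P_r$ is freely generated by the non-leading coefficients of $f_r$. We set $P_0:=\mc$, $f_0:=1$, and $P_r:=0$ for $r<0$. Division with remainder shows that the $\mc[y]$-algebra homomorphism
\begin{equation}\label{eq:rho}
P_r[y]\to P_{r-1}[y],\qquad f_r(t)\mapsto (t-y)f_{r-1}(t)
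\end{equation}
is surjective, with kernel generated by $f_r(y)$.

\section{Main results}\label{sec:main}

Throughout this section $n\geq 2$ and $i\geq 1$.

\begin{theorem}\label{thm:main}
If $\mult_{n,i}(\lambda)\neq 0$, then
\begin{itemize}
\item[(i)] $h(\lambda)\leq n+i-1$;
\item[(ii)] $\lambda_1\leq 2i(n-1)$;
\item[(iii)] $\lambda_{i+1}\leq n$ and $\lambda_{i+1}+h(\lambda)\leq n+i+1$.
\end{itemize}
\end{theorem}

In classical terms, the $i$th syzygies are generated by the polarizations of syzygies in $n+i-1$ vector variables, having degree at most $2i(n-1)$ in each of the first $i$ variables and at most $n$ in each of the others.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] For $\lambda=(i+1,2^{n-1},1^{i-1})$, a partition with $n+i-1$ parts, we have $\mult_{n,i}(\lambda)=1$.
\item[(ii)] If $n\geq 5\binom i2+2$, then $\syz_i(n,2)$ is non-zero in bidegree $\bigl(2i(n-1)-5\binom i2,\ 2i\bigr)$.
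\item[(iii)] For fixed $i$ and $m\geq 2$ we have $\liminf_{n\to\infty}\beta_i(n,m)/n\geq m$.
\end{itemize}
\end{theorem}

Thus the equality observed in \cite{dp} for the number of vector variables holds for all $n$. Moreover, for every $m\geq 2$ and large $n$, the largest degree of a minimal $i$th syzygy in a single vector variable is $2in-O(i^2)$. For the total degree we get the following.

\begin{corollary}\label{cor:degree}
For all $m$ we have
$$\beta_i(n,m)\leq (m+2i^2-i)\,n\qquad\mbox{and}\qquad \beta_i(n,m)\leq \tfrac14(n+1)^2+2i^2(n-1).$$
For fixed $i$ and $m\geq 2$ we have $\beta_i(n,m)\geq(\max\{m,2i\}-o(1))\,n$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $V_\lambda$ occur in $\syz_i(n,m)$. If $h(\lambda)\leq i$, then $|\lambda|\leq 2i(n-1)\min\{m,i\}$, which is below both bounds. If $h(\lambda)=i+s$ with $1\leq s\leq m-i$, then $|\lambda|\leq 2i^2(n-1)+s(n+1-s)$. The lower bound is contained in Theorem~\ref{thm:sharp}.
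\end{proof}

Taking $m$ large compared with $i^2/\varepsilon$, we see from Theorem~\ref{thm:sharp} (iii) that the bound $\lambda_{i+1}\leq n$ cannot be lowered to $(1-\varepsilon)n$. We have not determined the exact asymptotics of the total degree: the corollary locates $\beta_i(n,m)/n$ only up to an additive constant depending on $i$.

Now let $C_{n,m}\subset\mc[V^m]$ be the subalgebra generated by the coefficients of the form
$$\prod_{c=1}^n(x_{c1}s_1+\cdots+x_{cm}s_m)$$
in $s_1,\ldots,s_m$. It is the coordinate ring of the {\it Chow variety}. We view it as a quotient of the polynomial ring $S:=S(V_{(n)})$, whose variables are given degree one. Brill's equations of degree $n+1$ define this variety as a set \cite{gkz}, but in general they do not generate its ideal \cite{briand}.

\begin{theorem}\label{thm:chow}
For all $m$, the space $\tor_i^S(C_{n,m},\mc)$ vanishes in degrees greater than $n^2+(i-2)n+1$. In particular, the ideal of the Chow variety is generated in degree at most $n^2-n+1$.
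\end{theorem}

\section{Reduction to $m=n+i-1$}\label{sec:rows}

In this section we prove part (i) of Theorems~\ref{thm:main} and \ref{thm:sharp}. The idea of counting rows in a Koszul complex is used in \cite{snowden}, and the comparison with the orthogonal group comes from \cite{dp}.

Let $V_0\subset V$ be the hyperplane of vectors with coordinate sum zero. The algebra $R_{n,m}$ is a polynomial ring in $[x_1],\ldots,[x_m]$ over $R^0:=\mc[V_0^m]^{S_n}$. By (K1),
$$\syz_i(n,m)\cong H_i(W^0;R^0),\qquad W^0:=V_{(2)}\oplus\cdots\oplus V_{(n)}.$$
The constituents of $R^0$ have at most $n-1$ parts, so those of $\bigwedge^iW^0\otimes R^0$ have at most $n-1+i$ parts. This proves Theorem~\ref{thm:main} (i).

Let $O\subset R^0$ be the subalgebra generated by $V_{(2)}$. It is the coordinate ring of the symmetric $m\times m$ matrices of rank at most $n-1$. Take $\lambda=(i+1,2^{n-1},1^{i-1})$, so that $|\lambda|=2h(\lambda)$. Each term of $\kos(W^0;R^0)$ is spanned by images of tensor products $V_{(d_1)}\otimes\cdots\otimes V_{(d_s)}$ with all $d_l\geq 2$. If $V_\lambda$ occurs in such a product, then $s\geq h(\lambda)$ and $\sum d_l=2h(\lambda)$, so all $d_l=2$. Therefore the inclusion $\kos(V_{(2)};O)\subset\kos(W^0;R^0)$ is an isomorphism on $\lambda$-isotypic components. By \cite{jpw} (see also Theorem 6.3.1 in \cite{weyman}), $V_\lambda$ occurs exactly once in $H_i(V_{(2)};O)$. This proves Theorem~\ref{thm:sharp} (i).

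\section{The rows below the $i$th}\label{sec:bott}

Let $a\in A_+$ act on $R_{n,m}$ as multiplication by $[a]$. Let it act on the symmetric power $S^k(A_+)$ by multiplying each of the $k$ factors by $a$ in turn and adding the results. These operators commute, so the Koszul homology $H_i(A_+;S^k(A_+))$ is defined.

For $k\leq n$ and $a_1,\ldots,a_k\in A_+$, let $\langle a_1,\ldots,a_k\rangle\in A^{\otimes n}$ be the sum over all placements of $a_1,\ldots,a_k$ in distinct tensor factors, with $1$ in the remaining ones. These elements span a copy $G_k$ of $S^k(A_+)$, and $R_{n,m}=\bigoplus_{k=0}^nG_k$. We have
$$[a]\cdot\langle a_1,\ldots,a_k\rangle=\langle a,a_1,\ldots,a_k\rangle+\sum_{l=1}^k\langle a_1,\ldots,aa_l,\ldots,a_k\rangle,$$
where the first term on the right is absent for $k=n$. Hence $R_{n,m}$ has a filtration by ideals with factors $S^k(A_+)$, $0\leq k\leq n$. By (K2) and (K3), Theorem~\ref{thm:main} (iii) follows from the next statement.

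\begin{proposition}\label{prop:bott}
Let $i,k\geq 0$. If $V_\lambda$ occurs in $H_i(A_+;S^k(A_+))$, then $\lambda_{i+1}\leq k$ and $\lambda_{i+1}+h(\lambda)\leq k+i+1$.
\end{proposition}

\begin{proof}
We may assume $m\geq i+2$. Write $A_+=E\oplus A_+^2$, where $E$ is the space of linear forms. The Koszul complex is the direct sum of the spaces
$$\textstyle\bigwedge^pA_+\otimes S^q(A_+^2)\otimes S^{k-q}(E).$$
Its differential is $\partial_0+\partial_1$, where $\partial_0$ multiplies an exterior factor into a factor from $E$, and $\partial_1$ multiplies it into a factor from $A_+^2$. The map $\partial_0$ preserves $s:=p+q$, and $\partial_1$ lowers it. By (K3), $V_\lambda$ occurs in the $i$th homology of $\partial_0$ for some fixed value of $s$, and necessarily $s\geq i$.

Let $\pp$ be the projective space of lines in $E$, and $\mathcal Q:=(E\otimes\oo)/\oo(-1)$. Multiplication gives an exact sequence
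$$0\to A_+\otimes\oo(-1)\to A_+^2\otimes\oo\to\mathcal N\to 0,\qquad \mathcal N:=\bigoplus_{d\geq 2}S^d\mathcal Q.$$
It is a direct sum of sequences of bundles of finite rank, and we take duals summand by summand. The $s$th symmetric power of the dual sequence gives a right resolution $\mathcal C^\bullet$ of $S^s(\mathcal N^*)\otimes\oo(k-s)$ with terms
$$\mathcal C^p=\textstyle\bigwedge^p(A_+)^*\otimes S^{s-p}(A_+^2)^*\otimes\oo(k-s+p).$$
Its complex of global sections is the dual of our complex with differential $\partial_0$. The $\mathcal C^p$ are sums of line bundles, so they have cohomology only in degrees $0$ and $m-1>i$. By the hypercohomology spectral sequence, $V_\lambda^*$ occurs in $H^i(\pp,S^s(\mathcal N^*)\otimes\oo(k-s))$.

By Pieri's rule, $S^s(\mathcal N^*)$ is a sum of Schur bundles $S_\mu(\mathcal Q^*)$ with $h(\mu)\leq s$. Bott's theorem (Chapter 4 in \cite{weyman}) says that $H^i(\pp,S_\mu(\mathcal Q^*)\otimes\oo(c))$ is either zero or dual to the irreducible module of highest weight
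$$(\mu_1-1,\ldots,\mu_i-1,\ c+i,\ \mu_{i+1},\ldots,\mu_{m-1}).$$
Hence $\lambda_{i+1}=k-s+i$ and $h(\lambda)\leq s+1$. Both inequalities follow.
\end{proof}

\section{A recursion}\label{sec:recursion}

For integers $j,k\geq 0$ and $0\leq r\leq n$ put
$$Q(j,r,k):=P_r[z_1,\ldots,z_j,y_1,\ldots,y_k],$$
where all $z_b$ and $y_l$ have degree one. For $I\subseteq\{1,\ldots,k\}$ put
$$K_I:=P_{r-|I|}[z_1,\ldots,z_j,y_1,\ldots,y_k].$$
For $l\notin I$ let $\rho_l:K_I\to K_{I\cup\{l\}}$ be the surjection (\ref{eq:rho}) with $y=y_l$. These maps commute with each other, so every $K_I$ is a factor ring of $K_\emptyset=Q(j,r,k)$.

\begin{definition}
Let $K(j,r,k)$ be the complex $\bigoplus_IK_I$ of $Q(j,r,k)$-modules, where $K_I$ is placed in homological degree $k-|I|$ and graded so that $1\in K_I$ has degree $-j|I|$. The component $K_I\to K_{I\cup\{l\}}$ of the differential is
$$(-1)^{|\{l'<l\,\mid\, l'\notin I\}|}\prod_{b=1}^j(z_b-y_l)\cdot\rho_l.$$
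\end{definition}

The differential preserves degrees. We shall need only $K(0,n,k)$, but the others appear in the induction.

\begin{lemma}\label{lemma:recursion}
For $k\geq 1$ the complex $K:=K(j,r,k)$ has a subcomplex $N$ with the following properties, all maps being $Q(j,r,k)$-linear.
\begin{itemize}
\item[(a)] After renaming $y_k$ as $z_{j+1}$, the complex $N$ is isomorphic to $K(j+1,r,k-1)$ with homological degrees raised by $1$ and degrees raised by $r$.
\item[(b)] If $j=0$ or $r=0$, then $K/N$ is exact. Otherwise $K/N$ is quasi-isomorphic to a complex having a filtration with $j$ factors. The $b$th factor is $K(j,r-1,k-1)$ with degrees lowered by $j-b+1$, on which $Q(j,r,k)$ acts through $y_k\mapsto z_b$, $f_r(t)\mapsto(t-z_b)f_{r-1}(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the sum, over the sets $I$ not containing $k$, of the kernels $f_{r-|I|}(y_k)K_I$ of $\rho_k$. For $l<k$ we have
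$$\rho_l\bigl(f_{r-|I|}(y_k)\bigr)=(y_k-y_l)f_{r-|I|-1}(y_k).$$
So $N$ is a subcomplex. If we identify $f_{r-|I|}(y_k)K_I$ with $K_I$, the differential acquires the extra factor $y_k-y_l=z_{j+1}-y_l$. The generator $f_{r-|I|}(y_k)$ has degree $r-(j+1)|I|$ in $K$. This proves (a).

If $r=0$, then $N=K$. Suppose $r\geq 1$. The terms $K_I$ with $k\in I$ form a subcomplex $K'$, isomorphic to $K(j,r-1,k-1)\otimes\mc[y_k]$ with degrees lowered by $j$. The map $\rho_k$ identifies the other terms of $K/N$ with those of $K'$. Thus $K/N$ is, up to signs, the mapping cone of multiplication by $\gamma:=\prod_{b=1}^j(z_b-y_k)$ on $K'$. This multiplication is injective, so $K/N$ is quasi-isomorphic to $K'/\gamma K'$, which is zero if $j=0$. Filter it by the multiples of the partial products of $\gamma$. The $b$th factor is $K'/(z_b-y_k)K'$ with degrees raised by $b-1$. This proves (b).
\end{proof}

Call a finite sequence $\theta$ of homogeneous elements of $Q(j,r,k)$ {\it admissible} if all its members have degree at most $n$, and it contains
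\begin{itemize}
\item $z_1^n,\ldots,z_j^n,y_1^n,\ldots,y_k^n$;
\item the non-leading coefficients of $g(t)f_r(t)$, for some product $g(t)$ of $n-r$ factors of the form $t-z_b$.
\end{itemize}

\begin{proposition}\label{prop:recursion}
If $\theta$ is admissible, then for every integer $i$ the space $H_i(\theta;K(j,r,k))$ vanishes in degrees greater than $2in+j(n-1)-k$.
\end{proposition}

\begin{proof}
The homology is zero for $i<0$, so let $i\geq 0$. We use induction on $k$.

For $k=0$ the complex is the ring $P_r[z_1,\ldots,z_j]$. This ring is freely generated by the $z_b$ and the coefficients of $t^{n-1},\ldots,t^{n-r}$ in $gf_r$, because these coefficients arise from those of $f_r$ by a unitriangular substitution. So these $r$ coefficients and $z_1^n,\ldots,z_j^n$ form a regular sequence. The factor ring $\mc[z_1,\ldots,z_j]/(z_1^n,\ldots,z_j^n)$ has top degree $j(n-1)$. The other members of $\theta$ have degree at most $n$, so by (K1) the $i$th homology has top degree at most $in+j(n-1)$.

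Let $k\geq 1$. The functor $\kos(\theta;-)$ preserves short exact sequences and quasi-isomorphisms. So it suffices to prove the bound for the complexes in Lemma~\ref{lemma:recursion}. In each case the image of $\theta$ is admissible; in (b) the polynomial $g$ is replaced by $(t-z_b)g$. By induction, the complex in (a) contributes degrees at most
$$2(i-1)n+(j+1)(n-1)-(k-1)+r\ \leq\ 2in+j(n-1)-k.$$
Those in (b) contribute degrees at most $2in+j(n-1)-(k-1)-1$.
\end{proof}

\section{The first row}\label{sec:first}

In this section we prove Theorem~\ref{thm:main} (ii). By {\it weight} we mean the degree in the first vector variable. We have to show that $\syz_i(n,m)$ vanishes in weights greater than $2i(n-1)$.

Identify $P_n$ with the ring of symmetric polynomials in $x_{11},\ldots,x_{n1}$. The algebra $R:=R_{n,m}$ is a graded direct summand of the free $P_n$-module $A^{\otimes n}$, hence it is free over $P_n$. Put
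$$\bar R:=R/([x_1],\ldots,[x_1^n])=R\otimes_{P_n}\mc.$$
Let $U$ be the span of the non-constant monomials in $x_2,\ldots,x_m$, so that $A=\mc[x_1]\oplus U[x_1]$. The elements $[x_1],\ldots,[x_1^n]$ together with the $[ux_1^b]$, where $u\in U$ and $0\leq b<n$, span a space containing $W$. By (K2) and (K1), $\syz_i(n,m)$ embeds into the $i$th homology of the Koszul complex
$$L:=\textstyle\bigwedge^\bullet(U\otimes\mc[x_1]_{<n})\otimes\bar R.$$

\subsection{Degeneration}

Let $R^{(q)}$ be the part of $R$ in which exactly $q$ of the $n$ tensor factors belong to $U[x_1]$ and the others to $\mc[x_1]$. Then $R=\bigoplus_qR^{(q)}$ as a $P_n$-module, and accordingly $\bar R=\bigoplus_q\bar R^{(q)}$. Multiplication by $[ux_1^b]$ maps $R^{(q)}$ to $R^{(q+1)}\oplus R^{(q)}$. Assign the number $k=p+q$ to $\bigwedge^p\otimes\bar R^{(q)}$. The differential of $L$ does not increase $k$, so we obtain a filtration of $L$.

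The associated graded complex is what the same construction yields when the multiplication in $A$ is changed by declaring $U\cdot U=0$. (With this change, $\bar R$ becomes a local Weyl module of a current algebra; see \cite{fl}.) The new complex depends only on the vector space $U$, and its $k$th piece is a complex of homogeneous polynomial functors of degree $k$ in $U$. In characteristic zero such a functor vanishes if its multilinear part does, and taking the multilinear part is exact.

So let $U$ have basis $u_1,\ldots,u_k$ with $U\cdot U=0$, and let $M_k$ be the part of $L$ having degree one in each $u_l$. By (K3), it is sufficient to prove that $H_i(M_k)$ vanishes in weights greater than $2i(n-1)$ for all $k$.

\subsection{The multilinear part}

Put $K:=K(0,n,k)$ and $\bar K:=K\otimes_{P_n}\mc$. The terms of $K$ are free $P_n$-modules.

\begin{lemma}\label{lemma:multilinear}
The complex $M_k$, graded by weight, is isomorphic to a subcomplex of $\bar K$ that maps isomorphically onto $\bar K/(y_1^n,\ldots,y_k^n)\bar K$.
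\end{lemma}

\begin{proof}
Let $I\subseteq\{1,\ldots,k\}$, and consider the elements of $R$ of degree one in $u_l$ for $l\in I$ and of degree zero in the other $u_l$. They are zero if $|I|>n$. Otherwise such an element is determined by its term in which the $u_l$ occupy prescribed distinct tensor factors. Call $y_l$ the variable $x_1$ of the factor occupied by $u_l$. The coefficient of that term is an arbitrary polynomial in the $y_l$ and the remaining $n-|I|$ variables, symmetric in the latter. So these elements form a copy of $P_{n-|I|}[y_l\mid l\in I]$. Here $P_n$ acts through the composition of the $\rho_l$, $l\in I$, and multiplication by $[u_lx_1^b]$ for $l\notin I$ is $y_l^b\rho_l$.

Identify $\bigwedge_{l\notin I}u_lx_1^{b_l}$, with the factors in increasing order, with the monomial $\prod_{l\notin I}y_l^{b_l}$. Then $M_k$ becomes the subcomplex of $\bar K$ whose $I$th term consists of the elements of degree less than $n$ in each $y_l$ with $l\notin I$. For $l\in I$ the element $y_l$ is a root of $f_n(t)$ in $K_I$, so $y_l^n=0$ in $\bar K_I$. The last assertion follows.
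\end{proof}

By the lemma, each summand of $M_k$ is a factor space of $\mc[y_1,\ldots,y_k]/(y_1^n,\ldots,y_k^n)$. So $M_k$ has top weight at most $k(n-1)$. This settles the case $k\leq 2i$.

The lemma also shows that the composition
$$M_k\to\bar K\to\kos(y_1^n,\ldots,y_k^n;\bar K)\to\bar K/(y_1^n,\ldots,y_k^n)\bar K$$
is an isomorphism. Hence $H_i(M_k)$ embeds into $H_i(y_1^n,\ldots,y_k^n;\bar K)$. By (K1) the latter equals $H_i(\theta;K)$, where $\theta$ consists of the $y_l^n$ and the non-leading coefficients of $f_n$. This sequence is admissible. By Proposition~\ref{prop:recursion}, $H_i(M_k)$ has top weight at most $2in-k$, which is at most $2i(n-1)$ for $k\geq 2i$. The proof of Theorem~\ref{thm:main} is complete.

\section{The proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Part (i) was proved in Section~\ref{sec:rows}.

\subsection{Two vector variables}

Let $m=2$, and keep the notation $\bar R$ for $R_{n,2}\otimes_{P_n}\mc$. Define the {\it defect} of a bidegree $(d,e)$ to be $e(n-1)-d$. By (K1), $\syz_i(n,2)$ is the Koszul homology of $\bar R$ on its minimal generators $[x_1^dx_2^e]$, where $e\geq 1$ and $d+e\leq n$. The generator $g_s:=[x_1^{n-1-s}x_2]$ has defect $s$, for $0\leq s<n$. The generators with $e\geq 2$ have defect at least $n$. Put
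$$T:=\mc[t_0,t_1,\ldots]/(q_0,q_1,\ldots),\qquad q_s:=\sum_{a+b=s}t_at_b,$$
where $t_s$ has defect $s$.

\begin{lemma}\label{lemma:corner}
The substitution $t_s\mapsto g_s$ identifies $T$ with $\bar R$ in defects at most $n-2$.
\end{lemma}

\begin{proof}
In this range $\bar R$ is spanned by monomials in the $g_s$. Write $\xi_c:=x_{c1}$, and let $\mathfrak p$ be the ideal of $\mc[V^2]$ generated by the elements of $P_n$ without constant term. For $s\leq n-2$ we have
$$\sum_{a+b=s}g_ag_b=\sum_{c,c'}x_{c2}x_{c'2}\sum_{a+b=s}\xi_c^{n-1-a}\xi_{c'}^{n-1-b}.$$
As $\xi_c^n\in\mathfrak p$, the terms with $c=c'$ lie in $\mathfrak p$. For $c\neq c'$ the inner sum is congruent to the complete symmetric polynomial of degree $2n-2-s\geq n$ in $\xi_c,\xi_{c'}$. It lies in $\mathfrak p$, since
$$(1-\xi_cv)^{-1}(1-\xi_{c'}v)^{-1}\equiv\prod_{c''\neq c,c'}(1-\xi_{c''}v)\pmod{\mathfrak p}.$$
Averaging over $S_n$ shows that $q_s$ maps to zero in $\bar R$.

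By Theorem~\ref{thm:main} (ii), a minimal relation of bidegree $(d,e)$ has $d\leq 2n-2$, so its defect is at least $n-1$ if $e\geq 3$. There are no relations with $e\leq 1$. It remains to count those with $e=2$.

The part of $R_{n,2}$ with $e=2$ is isomorphic to $P_{n-1}[y]\oplus(P_2\otimes P_{n-2})$. So the corresponding part of $\bar R$, graded by defect, has Hilbert series
$$v^{n-1}\frac{1-v^n}{1-v}+v^2\frac{(1-v^n)(1-v^{n-1})}{(1-v)(1-v^2)}\equiv\frac{v^2}{(1-v)(1-v^2)}\pmod{v^{n-1}}.$$
The quadratic monomials in the $t_s$ have series $1/((1-v)(1-v^2))$. The difference is $1/(1-v)$. Hence $q_s$ spans the quadratic relations of defect $s\leq n-2$.
\end{proof}

It is therefore sufficient to show that the Koszul complex $\bigwedge(\tau_0,\tau_1,\ldots)\otimes T$, with $\partial\tau_s=t_s$, has non-zero homology at $\bigwedge^i\otimes T_i$ in defect $5\binom i2$. Here $T_i$ is spanned by the products of $i$ variables. The ring $T$ is familiar from the Rogers--Ramanujan identities, and its resolution is studied in \cite{bgk}. We give a direct argument, using the functional model of Feigin and Stoyanovsky \cite{fs}.

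Set $t(w):=\sum t_sw^s$ and $\tau(z):=\sum\tau_sz^s$, so the relations of $T$ read $t(w)^2=0$. To a linear form on a homogeneous component of $\bigwedge^i\otimes T_i$ associate its value
$$\phi(z_1,\ldots,z_i;w_1,\ldots,w_i)\quad\mbox{on}\quad\tau(z_1)\wedge\cdots\wedge\tau(z_i)\otimes t(w_1)\cdots t(w_i).$$
This identifies the linear forms in defect $\delta$ with the homogeneous polynomials of degree $\delta$ that are skew in the $z_a$, symmetric in the $w_a$, and vanish when two $w_a$ coincide. The form kills the boundaries if and only if the skew-symmetrization of $\phi(z_1,\ldots,z_i;z_0,w_2,\ldots,w_i)$ over $z_0,\ldots,z_i$ is zero. Put
$$G:=\prod_{a<b}(z_a-z_b)(z_a-w_b)(w_a-z_b)(w_a-w_b)(z_a+w_a-z_b-w_b),$$
and let $\phi$ be the sum of the images of $G$ under all permutations of $w_1,\ldots,w_i$.

The polynomial $G$ is skew under permutations of the pairs $(z_a,w_a)$. So $\phi$ defines a linear form in defect $5\binom i2$. Also $G$ is symmetric within each pair. Hence each summand of $\phi(z_1,\ldots,z_i;z_0,w_2,\ldots,w_i)$ is fixed by the transposition of $z_0$ and some $z_a$, and $\phi$ kills the boundaries.

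The coefficients of $\tau(z)t(z)$ are cycles, and so are those of $\prod_{a=1}^i\tau(z_a)t(z_a)$. On this product our form takes the value $\phi(z;z)$. Only the identity permutation contributes, and
$$\phi(z;z)=2^{\binom i2}\prod_{a<b}(z_a-z_b)^5\neq 0.$$
So one of these cycles is not a boundary. This proves (ii).

\subsection{The dependence on $m$}

The ring $R_{n,m}$ is Cohen--Macaulay, and its projective dimension over $S(W)$ is $\dim W-nm\geq\binom n2$. The dual of its minimal resolution is again a minimal resolution, so $\beta_i(n,m)\geq\beta_1(n,m)$ for $i\leq\binom n2$. Thus it is sufficient to bound $\beta_1$ from below.

In the notation of Section~\ref{sec:bott}, the kernel of the natural surjection $R_{n+1,m}\to R_{n,m}$ is $G_{n+1}\cong S^{n+1}(A_+)$. The long exact sequence and (K2) give a surjection
$$\syz_1(n,m)\oplus\bigoplus_{d>n}V_{(d)}\cong H_1(A_+;R_{n,m})\to H_0(A_+;S^{n+1}(A_+)).$$
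By Proposition~\ref{prop:bott}, the target contains no $V_{(d)}$ with $d>n+1$. So each degree greater than $n+1$ occurring in the target occurs in $\syz_1(n,m)$.

Call a non-zero homogeneous polynomial function $F$ of degree $k$ on $A_+$ an {\it invariant of type} $(k,w)$ if
$$F((1+a)u)=F(u)\quad\mbox{and}\quad F(u(cx_1,\ldots,cx_m))=c^wF(u)$$
for all $a,u\in A_+$ and $c\in\mc$. Such an $F$ defines a non-zero linear form on $H_0(A_+;S^k(A_+))$ in degree $w$. Types add under multiplication, and the coefficient of $x_1$ has type $(1,1)$. Hence one invariant of type $(k,w)$ with $w>k$ shows that $\liminf\beta_1(n,m)/n\geq w/k$.

Suppose that $u_0\in A_+\setminus A_+^2$, and that $A/(u_0,A_+^{d+1})$ is spanned by monomials of degree at most $e$. Choose among them a basis $\mu_1,\ldots,\mu_N$. Here $N=\binom{d+m-1}{m-1}=km/d$, where $k:=\dim A/A_+^d$. Let $F(u)$ be the determinant of
$$A/A_+^d\oplus\mc^N\to A/A_+^{d+1},\qquad (a,c_1,\ldots,c_N)\mapsto au+\sum c_s\mu_s.$$
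Then $F(u_0)\neq 0$. Multiplication by an element of $1+A_+$ is unipotent on $A/A_+^d$, so $F$ is an invariant. Comparing the degrees of the monomial bases on the two sides, we find that its type is $(k,w)$ with $w=dN-\sum\deg\mu_s$. Thus $w/k\geq m(1-e/d)$.

It remains to make $e/d$ small. Fix $D\geq 1$, and map $A$ to $\mc[s_1,\ldots,s_{m-1}]$ by $x_j\mapsto s_j^D$ for $j<m$ and $x_m\mapsto s_1+\cdots+s_{m-1}$. The image $A'$ is the coordinate ring of a hypersurface. It has the same fraction field as $\mc[s]$, because $\sum s_j$ has $D^{m-1}$ distinct conjugates over $\mc(s_1^D,\ldots,s_{m-1}^D)$. Choose $0\neq\gamma\in A'$ that multiplies into $A'$ all monomials in the $s_j$ with exponents less than $D$. Then there is a constant $e_0$ such that, for every $p\in\mc[s]$ of degree at most $d$, the product $\gamma p$ is the image of an element of $A$ of degree at most $d/D+e_0$.

Since $A'[\gamma^{-1}]=\mc[s][\gamma^{-1}]$, the hypersurface is smooth at any point where $\gamma\neq 0$, and these products span the $d$-jets there. Translate such a point to the origin, and let $u_0$ be the equation of the hypersurface. We may take $e=d/D+e_0$. Letting first $d$ and then $D$ tend to infinity proves (iii).

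\section{The Chow variety}\label{sec:chow}

We prove Theorem~\ref{thm:chow}. The constituents of $C_{n,m}\subset\mc[V^m]$ have at most $n$ parts, so those of $\bigwedge^iV_{(n)}\otimes C_{n,m}$ have at most $n+i$ parts. Hence every degree that occurs in $\tor_i^S(C_{n,m},\mc)$ for some $m$ occurs for $m=n+i$. Fix this value of $m$ and write $C:=C_{n,m}$.

Let $B:=\bigoplus_dV_{(d)}^{\otimes n}$ be the coordinate ring of the Segre embedding of $(\pp^{m-1})^n$, and put $\tilde C:=B^{S_n}=\bigoplus_dS^n(V_{(d)})$. Then $C$ is the subalgebra generated by $\tilde C_1$. Its $d$th component is the image of the multiplication map $S^d(V_{(n)})\to S^n(V_{(d)})$, which is the {\it Foulkes--Howe map}. Brion \cite{brion} proved that this map is surjective for large $d$. By \cite{openai} it is surjective for all $d\geq n(n-1)$ and all $m$. So the Castelnuovo--Mumford regularity satisfies $\reg(\tilde C/C)\leq n(n-1)-1$.

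A product of non-zero linear forms is non-zero, so $B$ is a finite $S$-module. By the K\"unneth formula, the only non-zero local cohomology module of $B$ is the top one. It has index $n(m-1)+1$ and lives in degrees at most $-m$. As $\tilde C$ is a direct summand of $B$, we get $\reg(\tilde C)\leq (n-1)(m-1)$. Consequently
$$\reg(C)\leq\max\{(n-1)(m-1),\ n(n-1)\}=(n-1)(n+i-1).$$
So $\tor_i^S(C,\mc)$ vanishes in degrees greater than $(n-1)(n+i-1)+i=n^2+(i-2)n+1$.

\begin{thebibliography}{99}

\bibitem{bgk} Y. Bai, E. Gorsky and O. Kivinen, Quadratic ideals and Rogers--Ramanujan recursions, Ramanujan J. 52 (2020).

\bibitem{briand} E. Briand, Covariants vanishing on totally decomposable forms, in: Liaison, Schottky Problem and Invariant Theory, Progr. Math. 280, Birkh\"auser, 2010.

\bibitem{brion} M. Brion, Stable properties of plethysm: on two conjectures of Foulkes, Manuscripta Math. 80 (1993), 347--371.

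\bibitem{cs} M. Chardin and P. Symonds, Degree bounds on homology and a conjecture of Derksen, Compos. Math. 152 (2016).

\bibitem{derksen} H. Derksen, Degree bounds for syzygies of invariants, Adv. Math. 185 (2004); arXiv:math/0205174.

\bibitem{domokos} M. Domokos, Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies, J. Lie Theory 19 (2009); arXiv:0706.2154.

\bibitem{dp} M. Domokos and A. Pusk\'as, Multisymmetric polynomials in dimension three, J. Algebra 356 (2012); arXiv:0912.1582.

\bibitem{eisenbud} D. Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.

\bibitem{fl} B. Feigin and S. Loktev, Multi-dimensional Weyl modules and symmetric functions, Comm. Math. Phys. 251 (2004).

\bibitem{fs} B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, Funct. Anal. Appl. 28 (1994).

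\bibitem{gkz} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Discriminants, Resultants, and Multidimensional Determinants, Birkh\"auser, 1994.

\bibitem{jpw} T. J\'ozefiak, P. Pragacz and J. Weyman, Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices, Ast\'erisque 87--88 (1981).

\bibitem{junker} F. Junker, Ueber symmetrische Functionen von mehreren Reihen von Ver\"anderlichen, Math. Ann. 43 (1893).

\bibitem{macdonald} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd edition, Oxford University Press, 1995.

\bibitem{openai} OpenAI, Quadratic stabilization of the canonical Foulkes--Howe map, preprint, September 2026, github.com/openai/math.

\bibitem{snowden} A. Snowden, A remark on a conjecture of Derksen, J. Commut. Algebra 6 (2014).

\bibitem{weyl} H. Weyl, The Classical Groups, Princeton University Press, 1946.

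\bibitem{weyman} J. Weyman, Cohomology of Vector Bundles and Syzygies, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
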